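\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\opt}{Opt}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\bfseries Selecting Points in General Position Is Hard to Approximate Within Any Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

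\begin{abstract}
Given $N$ points in the plane, General Position Subset Selection asks for a largest subset with no three points on a line. We prove that this problem has no constant-factor approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We also prove that it cannot be approximated within $2^{(\log N)^{1/3-\varepsilon}}$ unless NP has randomized quasi-polynomial time algorithms. The strongest hardness previously known was APX-hardness.

Both results hold for point sets in which no line contains more than six points.
\end{abstract}

\section{Introduction}

A set of points is in \emph{general position} if no three of them are collinear. Many geometric algorithms assume this of their input, and it is natural to ask how much of an arbitrary input can be kept while satisfying the assumption. The extremal form of this question goes back to Erd\H{o}s. F\"uredi \cite{Fur} showed that there are sets of $N$ points, no four collinear, whose largest subset in general position has size $o(N)$, and Balogh and Solymosi \cite{BS} lowered this to $N^{5/6+o(1)}$. In the other direction, Pham, Le Quang-Ham and Xue \cite{PLX} recently showed that $N$ points with at most $\sqrt N$ on a line always contain $\Omega(\sqrt N)$ points in general position, improving on Payne and Wood \cite{PW}.

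This paper concerns the computational form of the question, known as \emph{General Position Subset Selection} (GPSS). The greedy algorithm finds a solution whose size is at least the square root of the optimum \cite{Cao}. Froese, Kanj, Nichterlein and Niedermeier \cite{FKNN} proved that the problem is NP-hard and APX-hard, and it is one of the problems treated in the book of Eppstein \cite{Epp}. To our knowledge nothing stronger than APX-hardness has been shown, which leaves a gap between a constant close to $1$ and a power of $N$.

GPSS is the independent set problem in the hypergraph of collinear triples, so one might expect hardness to follow from that of Independent Set. The obstacle is that most hypergraphs cannot be drawn in this way. A point in the plane has two degrees of freedom, and each prescribed collinearity uses up one. The known reduction copes with this by giving every edge of a graph a point of its own. These extra points then make up a constant fraction of the instance and can all be selected, so the gap stays bounded. There has been recent progress on geometric \emph{covering} problems, such as the tight thresholds for stabbing problems of Elbassioni, Gajjala and Ray \cite{EGR}, but for GPSS the following basic question has remained open:
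\begin{quote}
\begin{center}
``Does General Position Subset Selection have a constant-factor approximation?''
\end{center}
\end{quote}

\paragraph{Our results}
We show that it does not, and that polylogarithmic factors are out of reach as well.

\begin{thm}\label{thm:constant}
For every constant $C\ge1$, GPSS cannot be approximated within a factor $C$ in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{thm}

\begin{thm}\label{thm:quasi}
For every $\varepsilon\in(0,1/3)$, GPSS on $N$ points cannot be approximated within a factor $2^{(\log N)^{1/3-\varepsilon}}$ in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}})$.
\end{thm}

Both theorems hold for points with integer coordinates of which at most six lie on any line. They have two limitations. The reduction is randomized, so we do not obtain Theorem~\ref{thm:constant} from $\mathrm{P}\ne\mathrm{NP}$ alone. Also, Theorem~\ref{thm:quasi} does not reach the polynomial ratio of the greedy algorithm.

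\paragraph{Overview of proof ideas}
Our soundness analysis resembles the one behind the hardness results of Austrin and Stankovi\'c \cite{AS} for cardinality constrained CSPs. They use the fact that the Independent Set reduction of \cite{AKS} does more than exclude large independent sets: every set of a given size spans \emph{many} edges. Soundness of this kind controls all solutions that obey a cardinality bound, including those that look nothing like the intended ones. Bounds of a similar kind appear twice in our proof, although we need neither their theorem nor the Unique Games Conjecture.

The first is in a gadget that represents a variable with three values. We take three independent random subsets of a high-dimensional grid, each in general position. The intended solution keeps one of the three. We cannot force a solution to behave like this. However, every large subset of the grid spans many collinear triples, and from this we derive a cardinality constraint: at almost every location, a solution keeps on average at most $5/6$ of the three values. It is essential that the bound holds location by location. A bound on the total would allow different gadgets to lose the same points, so that their losses would not multiply.

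The second is in the outer reduction. The variables are the entries of ternary long codes of a Label Cover instance, and we prove soundness against \emph{all} fractional assignments that obey the $5/6$ bound. Making many queries turns this weak bound into a large gap, as in the reductions for Clique based on few free bits \cite{FGLSS,BGS,Has}.

It remains to let one point take part in many gadgets. We work in a product of grids, in which every axis-parallel copy of the grid hosts one gadget for a randomly chosen variable. A quadratic map removes all collinearities that do not lie inside such a copy. The resulting game is of ``number on the forehead'' type \cite{CFL}, and the main danger is that the choice made in one gadget depends on the random choices in the gadgets that cross it. We rule this out by a sampling argument, after showing that the choice in a gadget can be described with few bits.

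\paragraph{Organization}
Section~\ref{sec:prelim} sets up notation, defines the problems, and proves the lemmas on grids and their products. Section~\ref{sec:reduction} contains the reduction and the proofs of the two theorems. In Section~\ref{sec:algorithm} we compare the hardness with what simple algorithms achieve, and Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}\label{sec:notation}

We write $[m]=\{1,\dots,m\}$. Probabilities and expectations over finite sets are uniform. Our construction has three integer parameters $\Delta\ge2$, $H\ge 2$ and $Y$. We put $d=1000\Delta$ and require that $Y$ is a multiple of $dH$ with $Y\ge(dH)^{200}$. The \emph{grid} is $Z=[Y]^d$, and we set
\[
K=|Z|,\qquad \kappa=K^{1/100}=Y^{10\Delta},\qquad \delta=7/H,\qquad \eta=\kappa^{-2}.
\]
We also fix a prime $P$ with $dY^2<P\le2dY^2$, so that $3HY<P\le Y^3$. The constants are generous. Their purpose is that all error terms can be measured by small powers of $\kappa$, whereas $K=\kappa^{100}$.

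A \emph{pattern} is a vector $(\alpha_1,\alpha_2,\alpha_3)$ of nonzero integers of absolute value at most $H$ with sum zero. There are at most $4H^2$ patterns. In a solution $z_1,z_2,z_3\in Z$ of
\begin{equation}\label{eq:pattern}
\alpha_1z_1+\alpha_2z_2+\alpha_3z_3=0,
\end{equation}
the points are either all equal, or distinct and collinear. A \emph{triple} is an ordered triple of distinct points that satisfies \eqref{eq:pattern} for some pattern. The set of triples is invariant under permuting the three points. For $B\subseteq Z$, let $\tau(B)$ be the number of triples with all points in $B$. The next definition is modelled on the notion of a dense graph in \cite{AS}.

\begin{defn}
The grid is \emph{$(\delta,\rho)$-dense} if $\tau(B)\ge\rho K^2$ for every $B\subseteq Z$ with $|B|\ge\delta K$.
\end{defn}

\subsection{Problem Definitions}

\begin{defn}
An instance of \emph{GPSS} is a finite set $\cP\subseteq\mathbb{Z}^2$. We write $\gp(\cP)$ for the largest size of a subset of $\cP$ in general position. An algorithm approximates GPSS within a factor $C$ if it finds such a subset of size at least $\gp(\cP)/C$.
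\end{defn}

\begin{defn}
A \emph{Label Cover} instance $\Lambda=(\cU,\cV,\cE,\Pi,[L])$ consists of a simple bipartite graph $(\cU\sqcup\cV,\cE)$ with $\cE\neq\emptyset$, and a family $\Pi$ of maps $\pi_e\colon[L]\to[L]$, one for each $e\in\cE$. A labeling $\lambda\colon\cU\sqcup\cV\to[L]$ satisfies $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$. The largest fraction of edges satisfied by a labeling is denoted $\opt(\Lambda)$.
\end{defn}

The PCP theorem \cite{ALMSS,ASafra} and parallel repetition \cite{Raz}, applied to the clause--variable game, give the following.

\begin{thm}\label{thm:lc}
There is a constant $c_0$ such that, given a 3-Sat formula of size $s\geq 2$ and an integer $t\ge1$, one can construct in time $s^{O(t)}$ a Label Cover instance $\Lambda$ with at most $s^{c_0t}$ vertices and $L\le2^{c_0t}$ labels, where $\opt(\Lambda)=1$ if the formula is satisfiable and $\opt(\Lambda)\le2^{-t}$ otherwise.
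\end{thm}

\subsection{Analysis of Subsets of the Grid}

We begin with the density of the grid. The proof averages over short progressions, as in \cite{Var,BS}.

\begin{lemma}\label{lem:dense}
The grid is $(\delta,1/\kappa)$-dense.
\end{lemma}
\begin{proof}
Let $|B|\ge\delta K$ and $m=Y/(dH)$. Let $Z^+=\{1-Y/d,\dots,Y\}^d$, so that $|Z^+|\le eK$. For $z\in Z^+$ and $y\in[m]^d$, let $M(z,y)$ be the number of $j\in\{0,\dots,H-1\}$ with $z+jy\in B$. For each fixed $y$ we have $\sum_zM(z,y)=H|B|\ge7K$, and therefore
\[
\sum_{z\in Z^+}\binom{M(z,y)}{3}\ \ge\ \sum_{z\in Z^+}\big(M(z,y)-2\big)\ \ge\ 7K-2eK\ \ge\ K.
\]
Hence there are at least $m^dK$ tuples $(z,y,j_1<j_2<j_3)$ for which all three points $z+j_iy$ lie in $B$. These points form a triple with pattern $(j_3-j_2,\,j_1-j_3,\,j_2-j_1)$. The triple together with $j_1,j_2$ determines the tuple. So $\tau(B)\ge K^2(dH)^{-d}H^{-2}$, and $(dH)^dH^2\le(dH)^{2d}\le\kappa$.
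\end{proof}

Next we need random subsets of the grid that are in general position. The construction combines the modular parabola of Erd\H{o}s (see \cite{Roth}) with the spheres of Behrend \cite{Beh}. For $\theta=(\ell,\ell_0)\in\FF_P^d\times\FF_P$, define the \emph{cap}
\[
U_\theta=\{z\in Z\mid \|z\|_2^2+\langle\ell,z\rangle+\ell_0\equiv0 \pmod P\}.
\]

\begin{lemma}\label{lem:caps}
Every cap is in general position. For uniformly random $\theta$, the events $z\in U_\theta$, for $z\in Z$, have probability $1/P$ and are pairwise independent.
\end{lemma}
\begin{proof}
Three distinct collinear points of $Z$ can be written as $z+s_iy$, where $y\neq0$ is an integer vector with entries smaller than $Y$ in absolute value, and $s_1,s_2,s_3$ are distinct integers that differ by less than $Y$. Along this line the equation of the cap is quadratic in $s$, with leading coefficient $\|y\|_2^2\in(0,P)$. It cannot have three distinct roots in $\FF_P$. For the second statement, note that distinct points of $Z$ are distinct modulo $P$, and that a uniformly random affine function on $\FF_P^d$ takes independent uniform values at any two points.
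\end{proof}

The next lemma says that a set in general position can be replaced by one that has a short description and spans few triples. It is an approximate container theorem in the spirit of \cite{BMS,ST}. We need far fewer containers than an exact statement would give, and obtain them by the boosting proof of weak regularity \cite{FK,TTV}.

\begin{lemma}\label{lem:containers}
There is a family $\cC$ of subsets of $Z$ with $\ln|\cC|\le\kappa^{19}$ such that
\begin{itemize}
\item every $C\in\cC$ satisfies $\tau(C)\le\eta K^2$, and
\item for every $A\subseteq Z$ in general position there is a $C\in\cC$ with $|A\setminus C|\le\eta K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\zeta=\kappa^{-9}$ and let $A$ be in general position. We build a function $g\colon Z\to[0,1]$, starting from $g=0$. A \emph{test} is one of the functions $\pm\cos(2\pi\langle\xi,z\rangle/P)$ and $\pm\sin(2\pi\langle\xi,z\rangle/P)$ with $\xi\in\FF_P^d$, or the indicator of the current set $\{g<\eta/2\}$. As long as some test $\varphi$ satisfies $\sum_z(\one_A-g)(z)\varphi(z)\ge\zeta K$, we replace $g$ by $g+\zeta\varphi$, truncated to $[0,1]$.

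Truncation only moves $g$ closer to $\one_A$. So each step decreases $\sum_z(\one_A-g)(z)^2$ by at least $2\zeta^2K-\zeta^2K$, and the process stops after at most $\zeta^{-2}$ steps. Put $C=\{g\ge\eta/2\}$ for the final $g$, and let $\cC$ consist of all sets obtained in this way. The sequence of tests determines $C$, so $\ln|\cC|\le\zeta^{-2}\ln(4P^d+2)\le\kappa^{19}$. The indicator test shows that $|A\setminus C|\le(\eta/2+\zeta)K\le\eta K$.

It remains to bound $\tau(C)$. Fix a pattern, and let $T(f_1,f_2,f_3)$ be the sum of $f_1(z_1)f_2(z_2)f_3(z_3)$ over all solutions of \eqref{eq:pattern} in $Z$. Since $3HY<P$, the equation holds over the integers if and only if it holds modulo $P$. With $\hat f(\xi)=\sum_{z\in Z}f(z)e^{2\pi i\langle\xi,z\rangle/P}$ we therefore have
\[
T(f_1,f_2,f_3)=P^{-d}\sum_{\xi\in\FF_P^d}\hat f_1(\alpha_1\xi)\hat f_2(\alpha_2\xi)\hat f_3(\alpha_3\xi).
\]
If two of the functions take values in $[0,1]$ and the third is $f$, then Cauchy--Schwarz and Parseval give $|T|\le K\max_\xi|\hat f(\xi)|$. The trigonometric tests show that all Fourier coefficients of $\one_A-g$ are at most $2\zeta K$ in absolute value. Also $T(\one_A,\one_A,\one_A)=|A|$, because $A$ is in general position. Changing one argument at a time, we get $T(g,g,g)\le K+6\zeta K^2\le7\zeta K^2$. Finally $\one_C\le2g/\eta$, and summing over patterns gives
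\[
\tau(C)\le4H^2(2/\eta)^3\cdot7\zeta K^2=224H^2\kappa^{-3}K^2\le\eta K^2.\qedhere
\]
\end{proof}

We call the members of $\cC$ \emph{containers}. We can now derive the cardinality constraint enforced by the gadget.

\begin{lemma}\label{lem:gadget}
Let $U_1,U_2,U_3$ be the caps of independent uniformly random $\theta_1,\theta_2,\theta_3$, and let $C\in\cC$ be an arbitrary function of $(\theta_1,\theta_2,\theta_3)$. Put $p_a(z)=\Pr[z\in C\mid z\in U_a]$. Then
\[
p_1(z)+p_2(z)+p_3(z)\le 5/2
\]
for all but at most $\delta K$ points $z\in Z$.
\end{lemma}
\begin{proof}
Let $B$ be the set of points where the inequality fails, and suppose that $|B|\ge\delta K$. By Lemma~\ref{lem:dense}, $\tau(B)\ge K^2/\kappa$. For a triple $\bz=(z_1,z_2,z_3)$, let $E_\bz$ be the event that $z_a\in U_a$ for $a=1,2,3$. It has probability $P^{-3}$. Put $q_a(\bz)=\Pr[z_a\in C\mid E_\bz]$.

We first show that $q_a(\bz)$ is nearly always close to $p_a(z_a)$. Fix a pattern and a point $z_1$, and condition on $z_1\in U_1$. Two different triples with this pattern and this first point differ in both $z_2$ and $z_3$. By Lemma~\ref{lem:caps}, the corresponding events $E_\bz$ are now pairwise independent and have probability $P^{-2}$. The covariance of the indicators of $E_\bz$ and of $z_1\in C$ equals $P^{-2}(q_1(\bz)-p_1(z_1))$. Bessel's inequality thus gives
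\[
\sum_{\bz}\big(q_1(\bz)-p_1(z_1)\big)^2\le P^2,
\]
so at most $144P^2$ of these triples have $|q_1(\bz)-p_1(z_1)|>1/12$. The same holds for $a=2,3$. Hence all but at most $3\cdot4H^2\cdot K\cdot144P^2\le\kappa K$ triples satisfy $|q_a(\bz)-p_a(z_a)|\le1/12$ for every $a$.

The set of triples in $B$ is invariant under permutations, so the average of $\sum_ap_a(z_a)$ over this set exceeds $5/2$. By the union bound, $\Pr[z_1,z_2,z_3\in C\mid E_\bz]\ge\sum_aq_a(\bz)-2$. Summing over the triples in $B$, we obtain
\[
\sum_{\bz}\Pr[z_1,z_2,z_3\in C\mid E_\bz]\ \ge\ \Big(\frac52-\frac14-2\Big)\tau(B)-3\kappa K\ \ge\ \frac{K^2}{8\kappa}.
\]
It follows that $\E[\tau(C)]\ge K^2/(8\kappa P^3)$. This is larger than $\eta K^2$, since $8P^3\le 8Y^9<\kappa$, and we have a contradiction with Lemma~\ref{lem:containers}.
\end{proof}

\subsection{Products of Grids}\label{sec:products}

Let $\Omega=Z^\Delta$, and write its elements as $x=(x_1,\dots,x_\Delta)$ with $x_c\in Z$. For $c\in[\Delta]$, the \emph{flat} of direction $c$ through $x$ is the set $F_c(x)$ of points that agree with $x$ outside block $c$. We identify it with $Z$ via the block $x_c$. The flats of one direction partition $\Omega$ into $K^{\Delta-1}$ parts. We denote the set of all flats by $\cF$.

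\begin{lemma}\label{lem:embed}
There is an injective map $\psi\colon\Omega\to\mathbb{Z}^2$, computable in time polynomial in $\Delta$ and $\log Y$, such that three distinct points have collinear images if and only if they lie in a common flat and are collinear there.
\end{lemma}
\begin{proof}
First map $x$ to $\psi_0(x)=\big(x,(x_c\otimes x_{c'})_{c<c'}\big)\in[Y^2]^D$, where $D=d\Delta+d^2\binom\Delta2$. This map is injective, and it is affine on every flat. Conversely, suppose that three distinct points have collinear images. Then they have the form $x+sy$ for three values of $s$. For $c<c'$, the quadratic function $s\mapsto(x_c+sy_c)\otimes(x_{c'}+sy_{c'})$ agrees with an affine function at these values, so $y_c\otimes y_{c'}=0$. Hence only one block of $y$ is nonzero.

Now let $R=5Y^4$ and project $(v_0,\dots,v_{D-1})$ to $\big(\sum_jv_jR^j,\sum_jv_jR^{jD}\big)$. This linear map is injective on $[Y^2]^D$. If $v$ and $v'$ are differences of points in $[Y^2]^D$, the determinant of their projections is
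\[
\sum_{j,k}(v_jv'_k-v'_jv_k)R^{j+kD}.
\]
The exponents are distinct, and the coefficients are integers of absolute value at most $2Y^4$. So the determinant vanishes if and only if all coefficients do, that is, if and only if $v$ and $v'$ are linearly dependent.
\end{proof}

Suppose now that every flat $F$ receives an independent uniformly random \emph{tag} $\omega_F$ from a finite set $\Xi$. Let $\Phi\colon\Omega\times\Xi^\Delta\times\cC^\Delta\to[0,1]$ be any function. The value of a choice of containers $\mathbf C=(C_F)_{F\in\cF}$ is
\[
\val_\omega(\mathbf C)=\E_{x\in\Omega}\Phi\big(x;\ \omega_{F_1(x)},\dots,\omega_{F_\Delta(x)};\ C_{F_1(x)},\dots,C_{F_\Delta(x)}\big).
\]
A \emph{local rule} is a map $\sigma\colon\cF\times\Xi\to\cC$. It chooses the containers $C_F=\sigma(F,\omega_F)$. We write $\val_\omega(\sigma)$ for the value of this choice, and $\val(\sigma)=\E_\omega[\val_\omega(\sigma)]$.

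We use two standard inequalities (see \cite{BLM}). First, given $M$ functions with values in $[0,1]$ and $k$ independent samples, the expectation of the largest absolute difference between an empirical mean and the true mean is at most $\sqrt{\ln(2M)/(2k)}$. Second, by McDiarmid's inequality, if changing one of $m$ independent variables changes a function by at most $b$, then the function exceeds its mean by $\epsilon$ with probability at most $\exp(-2\epsilon^2/(mb^2))$, and likewise for the lower tail. For functions of the tags with $b=K^{-(\Delta-1)}$ this bound reads
\begin{equation}\label{eq:mcd}
\exp\big(-2\epsilon^2K^{\Delta-1}/\Delta\big).
\end{equation}

The following lemma shows that seeing all the tags is of little help. Its proof adapts the method of computing best responses from a sample, which is familiar from algorithms for dense CSPs \cite{AKK,GGR}.

\begin{lemma}\label{lem:local}
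Let $\epsilon\in(0,1]$ and $\beta\ge\ln(|\Xi||\cC|K)$ satisfy $K\ge3\beta^2\Delta^5/\epsilon^4$. Then with probability at least $0.95$ over the tags,
\[
\max_{\mathbf C}\val_\omega(\mathbf C)\le\max_\sigma\val(\sigma)+2\epsilon.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil2\beta\Delta^2/\epsilon^2\rceil\le3\beta\Delta^2/\epsilon^2$, and fix $\omega$ and $\mathbf C$. We modify $\mathbf C$ in rounds $c=1,\dots,\Delta$. In round $c$ we choose a sample $s_1,\dots,s_k\in Z$. For every flat $F$ of direction $c$, we replace $C_F$ by the container that maximizes the average of $\Phi$ over the $k$ points of $F$ with $x_c=s_1,\dots,s_k$. Here the containers of the other directions keep their current values, and ties are broken by a fixed order on $\cC$.

For a uniformly random sample, the first inequality above shows that the average of $\Phi$ over all of $F$ drops by at most $2\sqrt{\ln(2|\cC|)/(2k)}\le\sqrt{2\beta/k}\le\epsilon/\Delta$ in expectation. The flats of direction $c$ partition $\Omega$, so we can fix a sample for which $\val_\omega(\mathbf C)$ drops by at most $\epsilon/\Delta$. All rounds together lose at most $\epsilon$.

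The \emph{record} of round $c$ consists of the sample, together with the tags and current containers of those flats of the other directions whose block $c$ belongs to the sample. The new container of a flat $F$ of direction $c$ is determined by $F$, by $\omega_F$ and by this record, and it is not changed in later rounds. A record involves at most $k(\Delta-1)K^{\Delta-2}$ flats, so there are at most $\exp(\beta k\Delta K^{\Delta-2})$ possible records for each round. Every sequence of $\Delta$ possible records defines a local rule. We have thus found a family $\mathcal R$ of local rules, \emph{not depending on $\omega$}, with
\[
\ln|\mathcal R|\le\beta k\Delta^2K^{\Delta-2}\le\epsilon^2K^{\Delta-1}/\Delta,
\]
such that $\max_{\mathbf C}\val_\omega(\mathbf C)\le\max_{\sigma\in\mathcal R}\val_\omega(\sigma)+\epsilon$ for every $\omega$.

For a fixed local rule $\sigma$, changing $\omega_F$ affects only the points of $F$, and so changes $\val_\omega(\sigma)$ by at most $K^{-(\Delta-1)}$. By \eqref{eq:mcd} and a union bound, the probability that some $\sigma\in\mathcal R$ has $\val_\omega(\sigma)>\val(\sigma)+\epsilon$ is at most $\exp(-\epsilon^2K^{\Delta-1}/\Delta)\le e^{-3}<0.05$.
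\end{proof}

\section{Hardness Reduction}\label{sec:reduction}

We now state and analyze the reduction from Label Cover.

\begin{thm}\label{thm:reduction}
There is a randomized reduction which takes a Label Cover instance $\Lambda=(\cU,\cV,\cE,\Pi,[L])$ with $n$ vertices and a number $\gamma\in(0,1/2]$, and outputs a set $\cP\subseteq\mathbb{Z}^2$ with at most six points on any line, together with a number $Q>0$. With $r=\lceil12\ln(L/\gamma)\rceil$, the following hold.
\begin{itemize}
\item \emph{Completeness:} If $\opt(\Lambda)=1$, then $\gp(\cP)\ge Q/2$ with probability at least $0.95$.
\item \emph{Soundness:} If $\opt(\Lambda)\le\gamma$, then $\gp(\cP)\le2(648r)^3\gamma Q$ with probability at least $0.95$.
\end{itemize}
The running time, and hence also $|\cP|$, is at most $(nL/\gamma)^{O(r^2)}$.
\end{thm}

\begin{proof}
We use the setting of Section~\ref{sec:prelim} with
\[
\Delta=2r,\qquad H=\lceil42\Delta L/\gamma\rceil,\qquad Y=n(dH)^{200}.
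\]
In particular $\delta\le\gamma/(6\Delta L)$. Every flat $F$ receives an independent uniformly random tag
\[
\omega_F=(w_F,\ h_F,\ \theta_{F,1},\theta_{F,2},\theta_{F,3}),
\]
where $w_F\in\cU\sqcup\cV$ is a vertex, $h_F\colon[L]\to\{1,2,3\}$ is a function, and the $\theta_{F,a}$ define three caps $U_{F,1},U_{F,2},U_{F,3}$. The pair $(w_F,h_F)$ is an entry of the ternary long code of $w_F$, and the caps represent its three possible values.

For an edge $e=(u,v)$ and a label $i\in[L]$, put
\[
(w^e_c,\ i^e_c)=\begin{cases}(u,\ i)&\text{if }1\le c\le r,\\ (v,\ \pi_e(i))&\text{if }r<c\le2r.\end{cases}
\]
We say that $x\in\Omega$ is \emph{accepted by $(e,i)$} if for every $c\in[\Delta]$ the flat $F=F_c(x)$ satisfies
\begin{equation}\label{eq:accept}
w_F=w^e_c\qquad\text{and}\qquad x_c\in U_{F,\,h_F(i^e_c)}.
\end{equation}
Let $X$ be the set of points accepted by some pair $(e,i)$. The output is
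\[
\cP=\psi(X),\qquad Q=\mu|\Omega|,\qquad\text{where }\mu=|\cE|(nP)^{-\Delta}.
\]

The running time is polynomial in $|\Omega|=Y^{1000\Delta^2}$, which is as claimed. By Lemma~\ref{lem:embed}, if a line contains at least three points of $\cP$, then all its points come from one flat $F$ and are collinear there. They lie in the three caps of $F$, so there are at most six of them. We also note that $\mu\ge Y^{-4\Delta}$ and $\Delta/\gamma\le Y$, whence
\begin{equation}\label{eq:eta}
\Delta\eta\le\gamma\mu.
\end{equation}

\medskip
\emph{Completeness:}
Let $\lambda$ satisfy all edges, and let $S$ be the set of points accepted by $(e,\lambda(u))$ for some edge $e=(u,v)$. For every flat $F$, the set $S\cap F$ lies in the single cap $U_{F,\,h_F(\lambda(w_F))}$. By Lemmas~\ref{lem:caps} and~\ref{lem:embed}, $\psi(S)$ is in general position.

The $\Delta$ flats through a point have independent tags, so the point is accepted by a given pair with probability $(nP)^{-\Delta}$. These events are disjoint for different edges, because the graph is simple. Hence $|S|/|\Omega|$ has mean $\mu$. Changing one tag changes it by at most $K^{-(\Delta-1)}$. By \eqref{eq:mcd} with $\epsilon=\eta$, and since $\eta\le\mu/2$, we have $|S|\ge Q/2$ with probability at least $0.95$.

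\medskip
\emph{Soundness:}
Assume that $\opt(\Lambda)\le\gamma$. Whether $x$ belongs to $X$ depends only on $x$ and the tags of the flats through it. We can therefore define $\Phi$ to be the indicator of the event that $x\in X$ and $x_c\in C_{F_c(x)}$ for all $c$.

Let $A\subseteq X$ be any set for which $\psi(A)$ is in general position. Then $A\cap F$ is in general position for every flat $F$, and Lemma~\ref{lem:containers} provides a container $C_F$ that misses at most $\eta K$ of its points. In each direction at most $\eta|\Omega|$ points of $A$ are missed, so
\[
|A|/|\Omega|\le\val_\omega(\mathbf C)+\Delta\eta.
\]
There are $|\Xi|=n3^LP^{3(d+1)}$ tags, and $\ln(|\Xi|K)\le\kappa$. So Lemma~\ref{lem:local} applies with $\beta=\kappa^{20}$ and $\epsilon=\eta$, since $3\beta^2\Delta^5/\eta^4=3\Delta^5\kappa^{48}\le K$. Together with \eqref{eq:eta}, this shows that with probability at least $0.95$,
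\begin{equation}\label{eq:tolocal}
\gp(\cP)/|\Omega|\le\max_\sigma\val(\sigma)+3\gamma\mu.
\end{equation}

It remains to bound the value of a fixed local rule $\sigma$. For $x\in\Omega$, a direction $c$, a vertex $w$, a function $h$ and $a\in\{1,2,3\}$, define
\[
p_{x,c,w,h}(a)=\Pr_{\theta_1,\theta_2,\theta_3}\big[x_c\in\sigma\big(F_c(x),(w,h,\theta_1,\theta_2,\theta_3)\big)\ \big|\ x_c\in U_{\theta_a}\big],
\]
and for $i\in[L]$ let
\[
f_{x,c,w}(i)=\E_h\big[p_{x,c,w,h}(h(i))\big]\in[0,1].
\]
The probability that the flat $F=F_c(x)$ satisfies \eqref{eq:accept} and has $x_c\in\sigma(F,\omega_F)$ is $f_{x,c,w^e_c}(i^e_c)/(nP)$. These events are independent for different $c$. A union bound over the pairs $(e,i)$ therefore gives
\begin{equation}\label{eq:value}
\val(\sigma)\le\mu\,\E_{x\in\Omega}\ \E_{e\in\cE}\ \sum_{i\in[L]}\ \prod_{c=1}^{\Delta}f_{x,c,w^e_c}(i^e_c).
\end{equation}

Call $(x,c,w)$ \emph{heavy} if $\Pr_h\big[\sum_ap_{x,c,w,h}(a)>5/2\big]>1/6$. Once $F_c(x)$, $w$ and $h$ are fixed, the container chosen by $\sigma$ is a function of $\theta_1,\theta_2,\theta_3$. By Lemma~\ref{lem:gadget}, the sum exceeds $5/2$ for at most a $\delta$ fraction of the values of $x_c$. By Markov's inequality,
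\begin{equation}\label{eq:heavy}
\Pr_x[(x,c,w)\text{ is heavy}]\le6\delta\qquad\text{for all }c\text{ and }w.
\end{equation}

Suppose that $(x,c,w)$ is not heavy, and abbreviate $p_h=p_{x,c,w,h}\in[0,1]^3$ and $f=f_{x,c,w}$. Then
\[
\bar f:=\frac13\E_h\Big[\sum_ap_h(a)\Big]\le\frac13\Big(\frac52+\frac12\cdot\frac16\Big)=\frac{31}{36}.
\]
Consider functions from the set of all $h$ to $\mathbb R^3$, with the inner product $\E_h\langle\cdot,\cdot\rangle$. For $i\in[L]$, let $\chi_i(h)\in\mathbb R^3$ have entries $\one[h(i)=a]-1/3$. The $\chi_i$ are pairwise orthogonal and have squared norm $2/3$. The function $h\mapsto p_h$ has squared norm at most $3$, and its inner product with $\chi_i$ is $f(i)-\bar f$. Bessel's inequality gives $\sum_i(f(i)-\bar f)^2\le2$. Since $11/12-31/36=1/18$, at most $2\cdot18^2=648$ labels have $f(i)>11/12$.

For each $x$ we now give every vertex a list of labels. For $u\in\cU$, let $I_x(u)$ contain every $i$ such that $f_{x,c,u}(i)>11/12$ for some $c\le r$ with $(x,c,u)$ not heavy. For $v\in\cV$, define $I_x(v)$ in the same way using the directions $c>r$. Every list has at most $648r$ labels. Call an edge $e=(u,v)$ \emph{consistent for $x$} if there is an $i\in I_x(u)$ with $\pi_e(i)\in I_x(v)$. Choosing a random label from every nonempty list satisfies each consistent edge with probability at least $(648r)^{-2}$. Hence, for every $x$, at most a $(648r)^2\gamma$ fraction of the edges is consistent.

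We split the right-hand side of \eqref{eq:value}, without the factor $\mu$, into three parts.
\begin{itemize}
\item Pairs $(x,e)$ for which $(x,c,w^e_c)$ is heavy for some $c$. By \eqref{eq:heavy} they have probability at most $6\Delta\delta$, so they contribute at most $6\Delta\delta L\le\gamma$.
\item For the other pairs $(x,e)$, the labels $i$ with $i\notin I_x(u)$ or $\pi_e(i)\notin I_x(v)$. In each such term at least $r$ factors are at most $11/12$, so these terms contribute at most $L(11/12)^r\le\gamma$.
\item The remaining terms. They occur only for consistent edges, and there are at most $648r$ of them for each pair $(x,e)$. They contribute at most $(648r)^3\gamma$.
\end{itemize}
Thus $\val(\sigma)\le(2+(648r)^3)\gamma\mu$ for every local rule $\sigma$. By \eqref{eq:tolocal}, we conclude that $\gp(\cP)\le(5+(648r)^3)\gamma Q\le2(648r)^3\gamma Q$.
\end{proof}

\subsection{Hardness Within Any Constant}

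Apply Theorem~\ref{thm:reduction} with $\gamma=2^{-t}$ to the instance from Theorem~\ref{thm:lc}. Then $r=O(t)$, so the combined reduction runs in time $s^{O(t^3)}$. The ratio between the completeness and soundness thresholds is
\[
G(t)=\frac{2^t}{4(648r)^3}=\Omega(2^t/t^3),
\]
with an absolute implied constant. An algorithm that approximates GPSS within a factor smaller than $G(t)$ on these instances thus decides 3-Sat with error probability at most $0.05$.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Given $C$, choose a constant $t$ with $G(t)>C$. The reduction then runs in polynomial time, so a polynomial time $C$-approximation would place 3-Sat in BPP.
\end{proof}

\subsection{Hardness as a Function of the Number of Points}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Choose $t=\lceil(\log s)^{1/\varepsilon}\rceil$. The reduction runs in time $2^{\mathrm{polylog}(s)}$, and the number $N$ of points satisfies $\log N=O(t^3\log s)=O(t^{3+\varepsilon})$. Since $(3+\varepsilon)(1/3-\varepsilon)<1$, for large $s$ we have
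\[
2^{(\log N)^{1/3-\varepsilon}}\le2^{t/2}<G(t).
\]
A polynomial time algorithm with this ratio would therefore decide 3-Sat in randomized time $2^{\mathrm{polylog}(s)}$.
\end{proof}

\section{Approximation Algorithm}\label{sec:algorithm}

To put these bounds in context, we recall the analysis of the greedy algorithm \cite{Cao}. It adds points one at a time as long as the chosen set stays in general position. Suppose that it stops with $m\ge2$ points. Every input point then lies on one of the $\binom m2$ lines that they span. A set in general position has at most two points on each of these lines, so $\gp(\cP)\le m(m-1)$. The approximation ratio is therefore at most $\sqrt{\gp(\cP)}\le\sqrt N$.

On the instances produced by our reduction one can do much better.

\begin{claim}
Every point set $\cP$ produced in Theorem~\ref{thm:reduction} satisfies $\gp(\cP)\ge3^{-\Delta}|\cP|$.
\end{claim}
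\begin{proof}
In every flat choose one of the three caps, independently and uniformly at random. Keep the points of $X$ that lie in the chosen cap of every flat through them. By Lemmas~\ref{lem:caps} and~\ref{lem:embed}, their images are in general position. Each point of $X$ is kept with probability at least $3^{-\Delta}$.
\end{proof}

Given the tags, this is a randomized algorithm with ratio $3^\Delta=2^{O(t)}$ in expectation. So our lower bound of $\Omega(2^t/t^3)$ is tight for these instances up to the constant in the exponent. A polynomial hardness factor would require a reduction whose size grows more slowly with $t$.

\section{Conclusion and Some Open Questions}\label{sec:conclusion}

We have shown that General Position Subset Selection has no constant-factor approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and no polylogarithmic one unless NP has randomized quasi-polynomial time algorithms. The main remaining question is whether the problem is hard within $N^c$ for some $c>0$. Our gadget loses only a constant factor, which forces us to use $\Theta(t)$ directions. A gadget of polynomial size that represents a variable with many values, and in which a solution can keep only a few of them, would allow a reduction with two directions.

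It would also be good to remove the randomness. The place where we rely on fully independent tags is the union bound in Lemma~\ref{lem:local}, and we do not know an explicit assignment of tags with the same property.

Finally, our instances may have six points on a line. We do not know whether the hardness persists when no four points are collinear, which is the setting of the question of Erd\H{o}s.

\begin{thebibliography}{99}
\small
\bibitem{AKK} S. Arora, D. Karger, and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.
\bibitem{ASafra} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45(1), 1998.
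\bibitem{AKS} P. Austrin, S. Khot, and M. Safra. Inapproximability of vertex cover and independent set in bounded degree graphs. \emph{Theory of Computing}, 7, 2011.
\bibitem{AS} P. Austrin and A. Stankovi\'c. Global cardinality constraints make approximating some Max-2-CSPs harder. In \emph{APPROX/RANDOM}, 2019.
\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28(3), 2015.
\bibitem{BS} J. Balogh and J. Solymosi. On the number of points in general position in the plane. \emph{Discrete Analysis}, 2018:16.
\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32, 1946.
\bibitem{BGS} M. Bellare, O. Goldreich, and M. Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
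\bibitem{Cao} C. Cao. Study on two optimization problems: line cover and maximum genus embedding. Master's thesis, Texas A\&M University, 2012.
\bibitem{CFL} A. K. Chandra, M. L. Furst, and R. J. Lipton. Multi-party protocols. In \emph{STOC}, 1983.
\bibitem{EGR} K. Elbassioni, R. Gajjala, and S. Ray. Tight approximation thresholds for geometric stabbing. arXiv:2607.28062, 2026.
\bibitem{Epp} D. Eppstein. \emph{Forbidden Configurations in Discrete Geometry}. Cambridge University Press, 2018.
\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.
\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2), 1999.
\bibitem{FKNN} V. Froese, I. Kanj, A. Nichterlein, and R. Niedermeier. Finding points in general position. \emph{Int. J. Comput. Geom. Appl.}, 27(4), 2017.
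\bibitem{Fur} Z. F\"uredi. Maximal independent subsets in Steiner systems and in planar sets. \emph{SIAM J. Discrete Math.}, 4(2), 1991.
\bibitem{GGR} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4), 1998.
\bibitem{Has} J. H\aa stad. Clique is hard to approximate within $n^{1-\epsilon}$. \emph{Acta Math.}, 182, 1999.
\bibitem{PW} M. S. Payne and D. R. Wood. On the general position subset selection problem. \emph{SIAM J. Discrete Math.}, 27(4), 2013.
\bibitem{PLX} T. Pham, Le Quang-Ham, and B. Xue. General-position sets and linear hypergraphs. arXiv:2610.34254, 2026.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\bibitem{Roth} K. F. Roth. On a problem of Heilbronn. \emph{J. London Math. Soc.}, 26, 1951.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.
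\bibitem{TTV} L. Trevisan, M. Tulsiani, and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.
\bibitem{Var} P. Varnavides. On certain sets of positive density. \emph{J. London Math. Soc.}, 34, 1959.
\end{thebibliography}

\end{document}
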